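# Stable causal maps: scaling limit and topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the causal map of a critical Galton–Watson tree whose offspring law is in the domain of attraction of a stable law of index $\alpha\in(1,2)$. We prove that it has a Gromov–Hausdorff scaling limit, whether the tree is conditioned on its size or conditioned to survive. This establishes a conjecture of Curien, Hutchcroft and Nachmias. The limit depends only on $\alpha$. It does not change if the faces are triangulated or if the horizontal edges are given another length. In the compact case it is an explicit gluing of two real trees, and we show that it is a topological sphere of Hausdorff dimension $\alpha/(\alpha-1)$.

## Introduction

**Causal maps at large scales.** The *causal map* $\mathcal C(\mathsf t)$ of a plane tree $\mathsf t$ is obtained by joining the vertices of each generation into a cycle, in their planar order. Triangulating its faces gives the causal triangulations of Ambjørn and Loll [AL]. The edges of the tree represent time and the new, horizontal edges represent space. A basic question is what remains of this geometry at large scales when the tree is a Galton–Watson tree.

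For supercritical trees, Budzinski [Bud] showed that the map is hyperbolic and resembles the tree. For critical trees with finite variance, Curien, Hutchcroft and Nachmias [CHN] showed that space collapses, so that the scaling limit is a half-line. A continuous surface can be hoped for between these two regimes, for critical trees with heavy tails.

**Stable causal maps.** We fix an offspring law $\mu$ of mean $1$ such that $\mu([k,\infty))$ is regularly varying with index $-\alpha$, where $1<\alpha<2$. We set
$$\beta=\frac1{\alpha-1}>1 .$$
Let $T$ be a Galton–Watson tree with law $\mu$, and let $q(s)$ be the probability that its height is at least $s$. We write $T^N$ for $T$ conditioned to have $N$ vertices, and $T^\infty$ for Kesten's tree conditioned to survive.

The *girth* at height $n$ is the largest distance between two vertices of height $n$. Assuming $\mu([k,\infty))\sim ck^{-\alpha}$, it is proved in [CHN] that the girth of $\mathcal C(T^\infty)$ is of order $n$. It is conjectured there that the rescaled girth converges in law, and more generally that $n^{-1}\mathcal C(T^\infty)$ converges in the local Gromov–Hausdorff sense.

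We prove this in a wider setting. A *completion* of $\mathcal C(\mathsf t)$ is any map obtained by adding edges inside its faces, possibly none. We fix $\omega>0$. An edge has length $\omega$ if its endpoints have the same height, and length $1$ otherwise. The graph distance is the case $\omega=1$.

**The limit space.** In an interval there is one arc between two points, and in a circle there are two.

**Definition 1.** Let $f$ be a continuous function on an interval or a circle. Two points $u,v$ form a *lower link* (resp. an *upper link*) if, on some arc between them, $f$ attains its minimum (resp. maximum) at $u$ or at $v$. A *chain* is a sequence $u_0,\dots,u_k$ in which consecutive points form links. Its *cost* is $\sum_i|f(u_i)-f(u_{i-1})|$. Let $D_f(u,v)$ be the infimum of the costs of chains from $u$ to $v$, and let $\mathcal S(f)$ be the quotient metric space.

Thus $\mathcal S(f)$ is the metric gluing of the real trees coded by $f$ and by $-f$. Let $H$ be the stable height process with branching mechanism $\lambda\mapsto\beta\lambda^\alpha$. Let $\mathbf e$ be its normalized excursion, viewed on the circle $\mathbb R/\mathbb Z$. We call $\mathcal S_\alpha=\mathcal S(\mathbf e)$ the *stable causal sphere*. It is rooted at the image of $0$ and carries the image of Lebesgue measure.

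**Scaling limits.** Our main results are the following.

**Theorem 1 (Finite maps).** *Assume that $\mu$ is aperiodic, and choose integers $n=n(N)$ with $n/q(n)\sim N$. Let $\mathcal M_N$ be any completion of $\mathcal C(T^N)$, with the uniform measure on its vertices. Then $n^{-1}\mathcal M_N$ converges in law to $\mathcal S_\alpha$ for the rooted Gromov–Hausdorff–Prokhorov topology.*

**Theorem 2 (Infinite maps).** *Let $\mathcal M_\infty$ be any completion of $\mathcal C(T^\infty)$. Then $n^{-1}\mathcal M_\infty$ converges in law for the local Gromov–Hausdorff topology, and its girth at height $n$, divided by $n$, converges in law. Both limits depend only on $\alpha$.*

The balls of the limit in Theorem 2 are described explicitly in the proof. Neither the limits nor the normalization depend on $\omega$.

**Topology and dimension.** Although their length is forgotten, the horizontal edges change the topology completely.

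**Theorem 3 (Geometry of $\mathcal S_\alpha$).** *Almost surely:*

1. *$D_{\mathbf e}(u,v)=0$ if and only if $\mathbf e(u)=\mathbf e(v)$ and $u,v$ form a link;*
2. *$\mathcal S_\alpha$ is homeomorphic to the two-dimensional sphere;*
3. *$\mathcal S_\alpha$ has Hausdorff dimension $\alpha/(\alpha-1)$.*

Causal maps therefore produce random spheres of every Hausdorff dimension in $(2,\infty)$.

**Earlier work.** Tightness is easy, since distances in the map are smaller than in the tree. The difficulty is to prove that discrete paths are not shorter than the glued metric predicts. This is also the main difficulty for the Brownian sphere [LG, Mie] and for maps with large faces [CMR]. To our knowledge, no proof of the conjecture of [CHN] has appeared.

The closest result is due to Björnberg, Curien and Stefánsson [BCS]. They treat a different causal model, with large faces. Its limit, the stable shredded sphere, is given by the gluing of Definition 1 applied to a Lévy excursion with jumps. Their lower bound uses the large faces as impassable barriers. Our maps have no large faces and $\mathbf e$ is continuous, so another mechanism is needed.

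We borrow several ideas. Section 3 adapts the block renormalization of [CHN]. The exploration of Section 4.4 is a critical analogue of the escaping sequences of [Bud]. Comparing two metrics by finding a good scale around every point is an idea of Gwynne and Miller [GM]. Our use of Moore's theorem follows Le Gall and Paulin [LGP] and the study of the Lévy net by Miller and Sheffield [MS].

**The method.** Consider a limit of discrete paths. Let $g$ be its height and $F$ its glued distance from the starting point. We prove that $F$ is Lipschitz and that $|F'|\le|g'|$ almost everywhere. Since the total variation of $g$ is at most the length of the path, this is the required lower bound. The reason behind it is that a path which climbs $L$ small layers can pass only $O(L)$ small subtrees, whereas macroscopic subtrees are about $L^\beta$ small subtrees apart.

**Structure of the paper.** Section 1 reduces Theorems 1 and 2 to two estimates in a half-plane model. The upper bound on distances is proved in Section 2. Section 3 constructs subtrees that are costly to cross, and Section 4 uses them to prove the lower bound. Theorem 3 is proved in Section 5, and Section 6 lists some questions.

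## 1. General framework and reduction to the half-plane

### 1.1. Trees and chains

We write $h(x)$ for the height of a vertex and $Z_h$ for the size of generation $h$. The *contour* of a tree is the height of a particle going around it at unit speed. An integer time at which the particle is at $x$ is a *visit* to $x$. Identifying the first and last times gives the *cyclic contour*. We put $\lambda_n=2n/q(n)$ and denote by $\mathbf n$ the excursion measure of $H$. We use the following classical facts.

* **(F1)** [Sla] The function $q$ is regularly varying with index $-\beta$. Given $Z_n>0$, the variable $q(n)Z_n$ converges in law to a variable of mean $1$. In particular it is uniformly integrable.
* **(F2)** [DLG1, Chapter 2], [Duq] Divide times by $\lambda_n$ and heights by $n$. The contour of a sequence of independent copies of $T$ converges in law to $H$, and the time taken by the first $\lceil1/q(n)\rceil$ trees is tight. The contour of $T$ conditioned to reach height $an$ converges, with its duration, to $\mathbf n(\cdot\mid\max\ge a)$. In the setting of Theorem 1, the contour of $T^N$ converges to $\mathbf e$, and its Łukasiewicz path multiplied by $q(n)$ is tight.
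* **(F3)** [DLG1, DLG2] The process $H$ is continuous, self-similar and constant on no interval. The measure $\mathbf n$ is invariant under time reversal and is a mixture of rescaled copies of the law of $\mathbf e$. The tree coded by $\mathbf n$-almost every excursion has Hausdorff dimension $\alpha/(\alpha-1)$.

A function has countably many local extremal values. By scaling, a fixed positive level is therefore almost surely not a local extremal value of $H$.

Let $D^k_f$ be defined like $D_f$, using chains of at most $k$ links. We say that $u$ is *aligned* with $t$ if, on some arc between them, $f$ attains its maximum or its minimum at $u$.

**Lemma 2.**

1. *$D_f^2(u,v)$ is at most twice the oscillation of $f$ on any arc between $u$ and $v$. Moreover, $D^{2k}_g\le D_f^k+4k\|f-g\|_\infty$.*
2. *If the arc of a link contains $t$, then one of its endpoints is aligned with $t$. If $u$ and $v$ are both aligned with $t$, then $D^2_f(u,v)=|f(u)-f(v)|$.*
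3. *If $f$ is defined on an interval and $J$ is a compact subinterval, then $D^{k+4}_{f|J}\le D^k_f$ on $J^2$.*

*Proof.* For the first bound, go through a minimum of $f$ on the arc. For the second, insert in each lower (resp. upper) link of $f$ a point of its arc where $g$ is minimal (resp. maximal).

In point 2, the endpoint at which the extremum is attained is aligned with $t$. If $u$ and $v$ are aligned with $t$ through two maxima or two minima, they form a link. Otherwise $f(t)$ lies between $f(u)$ and $f(v)$, and we use the chain $u,t,v$.

For point 3, write $J=[a,b]$ and consider the first link $u,v$ of a chain with $u\le b<v$. Let $u'$ be a minimum of $f$ on $[u,b]$ if this link is lower, and a maximum otherwise. Then $u,u'$ form a link, $u'$ is aligned with $b$, and $f(u')$ lies between $f(u)$ and $f(v)$. Do the same with the last link that returns across $b$. By point 2, these two links and everything between them can be replaced by at most four links to the left of $b$, at no greater cost. Then repeat the operation at $a$. ∎

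By point 1 and a finite net argument, $D_f$ is continuous and $D_f^k\to D_f$ uniformly when the domain is compact.

### 1.2. Tame contours

Let $c$ be a walk with steps $\pm1$, indexed by an integer interval or a discrete circle, and interpolated linearly. A *move* is a link between integer times $u,v$ of one of the following kinds:

* a lower link with $c(u)=c(v)$, which has length $0$;
* an upper link with $c(u)=c(v)$, which has length $\omega$;
* an upper link with $|c(u)-c(v)|=1$, which has length $1$.

Let $\underline d_c(u,v)$ be the least total length of a sequence of moves from $u$ to $v$. Define $\overline d_c$ in the same way, but allow moves of the second kind only if $c<c(u)$ in the interior of the arc, and moves of the third kind only between consecutive times.

If $c$ is the cyclic contour of $\mathsf t$, then $\overline d_c$ is the distance of $\mathcal C(\mathsf t)$. Every face except the top one lies just below a horizontal edge $xy$. Its vertices are all visited between the last visit to $x$ and the first visit to $y$, so any two of them are joined by a move. This is also true of the top face. Hence every completion $\mathcal M$ satisfies
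$$\underline d_c\le d_{\mathcal M}\le\overline d_c. \tag{1}$$

**Definition 3.** The walk $c$ is *$(k,\varepsilon)$-tame* if, for all integer times $u,v$:

* **(T1)** $D_c^k(u,v)\le\underline d_c(u,v)+\varepsilon$;
* **(T2)** if $u,v$ form a link along an arc $J$, then $\overline d_{c|J}(u,v)\le|c(u)-c(v)|+\varepsilon$.

Condition (T2) always holds for lower links, by following the tree.

**Lemma 4.** *If a walk on an interval is $(k,\varepsilon)$-tame, its restrictions to subintervals are $(k+4,\varepsilon)$-tame. If a cyclic walk is cut into two $(k,\varepsilon)$-tame halves, it is $(4k+12,4\varepsilon+2\omega)$-tame.*

*Proof.* The first claim follows from point 3 of Lemma 2.

For the second, take a sequence of moves. Consider the first and the last move whose arc contains the first cut time. By point 2 of Lemma 2, the portion from one to the other can be replaced by at most four links whose cost is at most its length. Treat the two remaining portions in the same way at the second cut time. At most four portions remain, each inside one half. Applying (T1) to them gives (T1) for the cyclic walk.

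For (T2), let $[u,v]$ be an upper link with its maximum at $u$, and let $t$ be a cut time inside it. Let $v'$ be the first maximum of $c$ on $[t,v]$, and let $u'$ be the last time of $[u,t]$ with $c(u')=c(v')$. Then $[u,u']$ and $[v',v]$ are upper links. Either $u'=v'$, or $u',v'$ is a move of length $\omega$ allowed for $\overline d$. It suffices to split in this way at most twice. ∎

The main estimate of the paper is the following.

**Proposition 5.** *For every $\varepsilon>0$,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\ \frac{1}{q(n)}\,\mathbb P\big(\text{the contour of $T$ is not $(k,\varepsilon n)$-tame}\big)=0 .$$

Call a sequence $(c_n)$ of random walks *asymptotically tame* if, for every $\varepsilon>0$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P(c_n\text{ is not }(k,\varepsilon n)\text{-tame})=0.$$

**Lemma 6.** *Let $(c_n)$ be asymptotically tame cyclic walks. Let $f_n$ be $c_n/n$ parametrized by $\mathbb R/\mathbb Z$, and assume that $f_n\to f$ in law. Then $(f_n,\underline d_{c_n}/n,\overline d_{c_n}/n)\to(f,D_f,D_f)$ in law for the uniform topology.*

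*Proof.* We may assume that $f_n\to f$ almost surely. By (T1) and Lemma 2, we have $D_f\le\underline d_{c_n}/n+o(1)$ uniformly, in probability.

Condition (T2) does not involve $k$, so it holds with an error that is $o(n)$ in probability. Take a link of $f$, round its endpoints to integer times, and split it at an extremum of $c_n$. This gives two links of $c_n$ with asymptotically the same rescaled cost. Hence $\overline d_{c_n}/n\le D_f^k+o(1)$ for each fixed $k$. We conclude by letting $k\to\infty$. ∎

*Proof of Theorem 1 given Proposition 5.* Let $V$ be the Łukasiewicz walk. A forest of $x$ independent copies of $T$ has $j$ vertices with probability $\frac xj\mathbb P(V_j=-x)$. By the local limit theorem, $\mathbb P(V_N=-1)$ is of order $q(n)$, and $\sup_x\mathbb P(V_j=x)=O(q(n))$ for $j\ge N/4$.

Let $m=\lfloor3N/4\rfloor$ and consider the first $m$ offspring numbers in depth-first order. On $\{V_m+1\le\Lambda/q(n)\}$, the density of their law for $T^N$ with respect to their law for $T$ is thus $O(\Lambda/q(n))$. By (F2), this event has probability close to $1$ for $T^N$ when $\Lambda$ is large. The height of $T^N$ is $o(N)$, so with high probability these numbers determine the first half of the contour.

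Proposition 5 and Lemma 4 show that this half is asymptotically tame. By symmetry so is the second half, and by Lemma 4 so is the cyclic contour. We conclude by (F2), Lemma 6 and (1). For the measures, associate each non-root vertex with the two contour steps along the edge to its parent. ∎

*Proof of Theorem 2 given Proposition 5.* Fix an integer $R\ge1$, and let $\widetilde T_n$ be the finite tree with law $Z_{3Rn}\cdot\mathbb P$. Its first $3Rn$ generations have the same law as those of $T^\infty$. Its density with respect to $T$ conditioned to reach height $3Rn$ is $Y_n=q(3Rn)Z_{3Rn}$, which is uniformly integrable. By Proposition 5 and Lemma 4, its cyclic contour is asymptotically tame.

Under the conditioned law, let $U_n$ be the number of vertices of height $3Rn$ with descendants $\eta n$ generations later. This variable is binomial given $Z_{3Rn}$, so
$$\mathbb E\Big[\Big(Y_n-\frac{q(3Rn)}{q(\eta n)}U_n\Big)^2\Big]\le\frac{q(3Rn)}{q(\eta n)}\longrightarrow\Big(\frac{\eta}{3R}\Big)^\beta .$$
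The levels $3R$ and $3R+\eta$ are not local extremal values of the limiting excursion, so $U_n$ converges jointly with the contour. Letting $\eta\to0$, we see that $Y_n$ also converges jointly with the contour, to the normalized local time at level $3R$. Therefore the contour of $\widetilde T_n$ converges to an excursion $e_R$, whose law is $\mathbf n$ biased by this local time. Lemma 6 now applies.

Geodesics between vertices of height at most $Rn$ stay at height at most $2Rn$. Also, $R$ is not a local extremal value of $e_R$, so the sets $\{f_n\le R\}$ and $\{f_n=R\}$ converge for the Hausdorff distance. By (1), the ball of radius $R$ in $n^{-1}\mathcal M_\infty$ converges in law to the ball of radius $R$ in $\mathcal S(e_R)$. These limit laws are consistent as $R$ varies, and they define the local limit. Taking $R=1$, the rescaled girth converges to $\max\{D_{e_1}(u,v):e_1(u)=e_1(v)=1\}$. ∎

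### 1.3. The half-plane model

Let $(T_i)_{i\in\mathbb Z}$ be independent copies of $T$. Let $C$ be the contour of this forest, with the convention that it goes down to $-1$ between two trees and that it enters $T_1$ at time $1$. The *window* consists of $T_1,\dots,T_{\lceil1/q(n)\rceil}$, and occupies a time interval $[0,w]$. The process $C(w-\cdot)$ has the same law as $C$. We refer to this as *symmetry*.

A *subtree at level $b$* consists of a vertex of height $b$ and all its descendants. Its height is measured from its own root. It *starts* at the first visit to its root and *ends* one step after the last visit. By criticality, $T$ has on average $q(s)$ subtrees at level $b$ of height at least $s$. We often use the following form of the branching property.

* **(M)** Let $\tau\ge0$ be a finite stopping time for $C$, and let $b\ge0$ be known at time $\tau$. The subtrees at level $b$ that start after $\tau$ are independent copies of $T$, independent of the past.

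Let $\mathcal G$ be the graph on the vertices of the forest in which two distinct vertices are adjacent if two of their visits form a move. The edge has the length of that move. For a path $\gamma$ in $\mathcal G$, we write $|\gamma|$ for its length. Its *size* is its number of vertices, counted with multiplicity, and its *oscillation* is that of its height.

**Proposition 7.** *For every $\varepsilon>0$, with probability tending to $1$, all links of $C$ between integer times of $[0,w]$ satisfy (T2) with error $\varepsilon n$.*

**Proposition 8.** *Fix $\varepsilon>0$. Consider the event that some path $\gamma$ of $\mathcal G$, lying in the window and at heights at least $n$, satisfies*
$$D_C^k(u,v)>|\gamma|+\varepsilon n$$
*for some visits $u,v$ to its two ends. Its probability tends to $0$ as $n\to\infty$ and then $k\to\infty$.*

*Proof of Proposition 5 given Propositions 7 and 8.* By these two results and point 3 of Lemma 2, the probability that some subtree of the window at level $n$ is not $(k,\varepsilon n)$-tame tends to $0$ as $n\to\infty$ and then $k\to\infty$.

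By (F1), there is $c_0>0$ such that, with probability at least $c_0$, the window has at least $c_0/q(n)$ subtrees at level $n$. Given their number, they are independent copies of $T$. If each failed to be tame with probability at least $\eta q(n)$, the probability above would be at least $c_0(1-e^{-c_0\eta})$. ∎

## 2. The upper bound

Climbing along an upper link naively takes a positive proportion of horizontal steps. We show here that their cost disappears in the limit, because a certain time constant equals $1$.

*Proof of Proposition 7.* Fix an integer time $t_0\ge0$ and put $b=C(t_0)+1$. For $i\ge0$, let $\sigma_i$ be the first time after $t_0$ at which $C=b+i$, and let $x_i$ be the vertex visited at that time. Let $X_{i,j}$ be the distance from $x_i$ to $x_j$ along tree edges and horizontal edges, using only vertices of height at least $b+i$ visited during $[\sigma_i,\sigma_j]$.

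By (M), the subtrees at level $b$ that start after $t_0$ form an i.i.d. forest. Its offspring numbers, listed generation by generation, form an i.i.d. array, and $X_{i,j}$ is a function of rows $i,\dots,j-1$. Thus $(X_{i,j})$ is stationary, ergodic and subadditive. Moreover, $X_{0,1}$ is $1$ plus $\omega$ times a geometric variable. By Kingman's theorem, $X_{0,i}/i$ converges almost surely to a finite constant $\chi\ge1$.

Let $0<\eta<1$. The first tree of this forest that has height at least $\lfloor\eta i\rfloor$ has height at least $i$ with probability $q(i)/q(\lfloor\eta i\rfloor)\to\eta^\beta>0$. In that case $x_{\lfloor\eta i\rfloor}$ and $x_i$ lie in the same tree, and going through its root gives
$$X_{0,i}\le X_{0,\lfloor\eta i\rfloor}+\eta i+i .$$
Since $\chi$ is deterministic, we get $\chi\le\eta\chi+\eta+1$. Hence $\chi=1$.

It remains to make this uniform over links. By (F2), we may work on $[0,W\lambda_n]$ with $W$ fixed. Since $\lambda_n$ grows polynomially, (M) and a union bound show that, with high probability, this interval contains no run of $\log^2n$ consecutive childless vertices in one generation. Call an upper link *flat* if its ends have equal height. The vertices of that height lying strictly between its ends are childless, so a flat link can be traversed with length $O(\log^2n)$.

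By symmetry, it suffices to treat an upper link $[u,v]$ with its maximum at $v$. Let $\Omega$ be the largest oscillation of $C$ on a subinterval of $[0,W\lambda_n]$ of length $\eta\lambda_n$. Let $t_0$ be the first multiple of $\lfloor\eta\lambda_n\rfloor$ with $t_0\ge u$. If $t_0>v$, the tree distance is at most $2\Omega$.

Otherwise, go from $u$ to $t_0$ in the tree, and put $i=C(v)-C(t_0)-1$. If $i=-1$, then $[t_0,v]$ is flat. If $i\ge0$, then $[t_0,\sigma_0-1]$ and $[\sigma_i,v]$ are flat, and $\sigma_0$ is joined to $\sigma_i$ with length $X_{0,i}$. There are boundedly many possible $t_0$, and $i=O(n)$ in probability. Therefore
$$\overline d_{C|[u,v]}(u,v)\le C(v)-C(u)+3\Omega+o(n)$$
uniformly over links, in probability. By (F2), $\Omega/n$ is small when $\eta$ is small. ∎

## 3. Walls

This section shows that a positive proportion of the tall subtrees are costly to cross.

A vertex $x$ of a finite tree $\mathsf t$ is *left-exposed* if it has a visit before which the contour of $\mathsf t$ never exceeds $h(x)+1$. *Right-exposed* is defined symmetrically. An *$s$-crossing* of $\mathsf t$ is a path of $\mathcal G$ inside $\mathsf t$, with heights in $[s,4s]$, from a left-exposed vertex to a right-exposed one. These notions depend only on $\mathsf t$.

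Let $\mathsf t$ be a subtree at level $b$ of height at least $6s$. A vertex higher than $b$ either belongs to $\mathsf t$, or has all its visits on one side of $\mathsf t$. We will use the following observation repeatedly.

* **(X)** A path with heights in $[b+s,b+4s]$ that goes from the left of $\mathsf t$ to its right contains an $s$-crossing of $\mathsf t$.

Indeed, no edge of the path jumps over $\mathsf t$, since the contour reaches $b+6s$ inside $\mathsf t$. Take the first vertex on the right of $\mathsf t$ and the last vertex on the left before it. By the definition of a move, the portion between them is a crossing.

**Lemma 9.** *There are $p,\kappa\in(0,1/4)$ with the following properties.*

1. *For large $s$, with probability at least $p\,q(s)$, the tree $T$ has height at least $6s$ and all its $s$-crossings have size at least $\kappa s$. We call such a tree an **$s$-wall**.*
2. *For each $K\ge1$ there is $\delta_K\in(0,1)$ such that the following holds for large $s$. With probability at least $p\,q(s)$, the tree $T$ has height at least $6s$ and all its $s$-crossings of oscillation at most $\delta_Ks$ have size greater than $Ks$. We call such a tree a **$(K,s)$-wall**.*

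It is important that $p$ does not depend on $K$.

*Proof.* Let $\mathcal E_S$ be the event that $Z_h\ge c_1/q(S)$ for all $h\in[S/2,6S]$. From the first generation at which this fails, the tree survives $S$ more generations with probability at most $c_1$. By (F1), we can choose $c_1$ and $p$ so that, for large $S$,
$$\mathbb P(\mathcal E_S)\ge q(7S)-c_1q(S/2)\ge2p\,q(S).$$
Call a tree *$(s,x)$-good* if it has height at least $6s$ and its $s$-crossings have size at least $x$. Let $\mathsf P(s,x)$ be the statement that $T$ is $(s,x)$-good with probability at least $p\,q(s)$. The last display gives $\mathsf P(s,1)$ for large $s$.

*Claim. For every integer $A\ge2$ there are integers $L\ge4$ and $s_0$ with the following property. If $s=\lfloor S/L\rfloor\ge s_0$ and $\mathsf P(s,x)$ holds, then with probability at least $p\,q(S)$, the tree $T$ has height at least $6S$ and its $S$-crossings of oscillation at most $s$ have size at least $ALx$.*

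There are at most $8L$ multiples $b$ of $s$ in $[S/2,4S]$. For each of them, the event $Z_b\ge c_1/q(S)$ has probability at most $q(S/2)$. Given this event, the number of $(s,x)$-good subtrees at level $b$ dominates a binomial variable of mean at least $c_1p\,q(s)/q(S)\ge c_1pL^\beta/2$, provided $s_0$ is large.

Since $\beta>1$, for large $L$ this number is at least $AL+2$, except with probability $\exp(-c_1pL^\beta/16)$. We choose $L$ so large that
$$8L\,q(S/2)\exp(-c_1pL^\beta/16)\le p\,q(S).$$
Then, with probability at least $p\,q(S)$, the event $\mathcal E_S$ holds and each of these levels carries $AL+2$ good subtrees.

An $S$-crossing of oscillation at most $s$ stays in $[b+s,b+3s]$ for one of these levels $b$. Its first vertex is left-exposed, so it lies to the left of the second good subtree. Its last vertex lies to the right of the last but one. The claim now follows from (X).

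Take $A=2$. A crossing of oscillation greater than $s$ has size greater than $s$, so $\mathsf P(s,x)$ implies $\mathsf P(S,\min(s,2Lx))$. We have $s\ge S/(2L)$. Therefore, if $\kappa\le1/(2L)$, then $\mathsf P(s,\kappa s)$ implies $\mathsf P(S,\kappa S)$. If also $\kappa\le1/(Ls_0)$, then $\mathsf P(S,\kappa S)$ holds for $s_0\le S<Ls_0$. Point 1 follows by induction.

For point 2, apply the claim with $x=\kappa s$ and $A>2K/\kappa$, and take $\delta_K=1/(2L)$ for the corresponding $L$. ∎

## 4. The lower bound

### 4.1. Sketch of the proof and two estimates

We now prove Proposition 8. Recall the functions $F$ and $g$ from the introduction. We need two estimates, both uniform over all paths. The first will show that $F$ is Lipschitz and that $F'=0$ where $g'=0$. The second will rule out $|F'|>|g'|>0$. We write $S_j=\lfloor2^{-j}n\rfloor$.

**Lemma 10 (Good scales).** *There is an integer $A_0$ such that, for every $K\ge1$, the following event $\mathcal A_n(K,m)$ has probability tending to $1$ as $n\to\infty$ and then $m\to\infty$.*

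*For every vertex $x$ of the window with $h(x)\ge n$, there is $j\in(m,2m]$ with this property. If a path from $x$ to a vertex $y$ has size at most $KS_j$ and oscillation at most $\delta_KS_j$, then $D_C^{A_0m}(u,v)\le A_0S_j$ for all visits $u$ to $x$ and $v$ to $y$.*

For the second estimate, take integers $K\ge2$, $L\ge2K$ and $m>j_0\ge2$, and a real number $a\ge1$. Set
$$b_j=\lfloor n(a-2^{-j})\rfloor,\qquad z_j=\lfloor2^{-j}n/K\rfloor,\qquad s_j=\lfloor2^{-j-1}n/L\rfloor .$$
For large $n$ and $j_0\le j\le m$, we have $b_j-2z_j\ge0$, $2s_j<z_j$ and $b_j+Ls_j\le b_{j+1}$.

**Definition 11.** The level $a$ is *right-exceptional* if there are times $t_{j_0}<\dots<t_m$ in $[0,w]$, visiting vertices $x_{j_0},\dots,x_m$, such that the following hold for $j_0\le j<m$.

* **(E1)** There are times $t_j<t'<t''<t_{j+1}$ with $C(t')<b_j-2z_j$ and $C(t'')\ge b_{j+1}+2z_{j+1}$.
* **(E2)** Some path from $x_j$ to $x_{j+1}$ is a concatenation of $L$ pieces, numbered $0\le i<L$, where piece $i$ has size at most $Ks_j$ and heights in $[b_j+(i-1)s_j,\ b_j+(i+2)s_j]$.

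It is *exceptional* if it is right-exceptional for $C$ or for $C(w-\cdot)$.

In words, a path climbs steadily towards level $an$, and at every scale it passes first a deep valley and then a high peak of the contour.

**Lemma 12 (Exceptional levels are rare).** *For every $K\ge2$ there is $L=L(K)\ge2K$ such that the following holds for every $j_0\ge2$. Let $\mathcal X_n(K,j_0,m)$ be the set of exceptional $a\in[1,m]$. Let $\mathcal B_n(K,j_0,m)$ be the event that this set has Lebesgue measure at most $1/m$. Then the probability of this event tends to $1$ as $n\to\infty$ and then $m\to\infty$.*

### 4.2. Differentiation along a path

*Proof of Proposition 8 given Lemmas 10 and 12.* The probability in the statement is nonincreasing in $k$. Suppose that its upper limit in $n$ is at least $3\theta>0$ for every $k$.

**Step 1: a deterministic sequence.** Put $f_n=C(\lambda_n\cdot)/n$. By (F2), there are $W$ and a compact set of continuous functions on $[0,W]$ such that, with probability at least $1-\theta$, we have $w\le W\lambda_n$ and $f_n$ lies in this set.

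The events $\mathcal A_n(K,\cdot)$ and $\mathcal B_n(K,j_0,\cdot)$, with $K$ and $j_0$ integers, form countably many families. In each family we select infinitely many values of $m$, in such a way that the upper limits of all the failure probabilities sum to less than $\theta$. For each $k$, the event of Proposition 8, the compactness condition and the first $k$ selected events then hold together with positive probability for infinitely many $n$.

We may thus choose deterministic forests, indexed by a subsequence of values of $n$, with the following properties:

* each selected event holds for all large $n$;
* $f_n\to f$ uniformly on $[0,W]$;
* there are paths $\gamma_n$ as in the statement, with end visits $u_n,v_n$, such that $D_C^{k_n}(u_n,v_n)>|\gamma_n|+\varepsilon n$ and $k_n\to\infty$.

We may also assume that $u_n/\lambda_n\to u$ and $v_n/\lambda_n\to v$. By Lemma 2,
$$D_f(u,v)\ge\limsup_n|\gamma_n|/n+\varepsilon. \tag{2}$$
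In particular, $\gamma_n$ has at most $\ell n$ steps for some integer $\ell$.

For $r\in[0,\ell]$, let $x_n(r)$ be the position of $\gamma_n$ after $\lfloor rn\rfloor$ steps, the path being stopped at its end. Let $t_n(r)$ be the first visit to this vertex, and put
$$g_n(r)=h(x_n(r))/n,\qquad F_n(r)=D_f\big(u,t_n(r)/\lambda_n\big).$$
For fixed $k$, Lemma 2 gives
$$|F_n(r)-F_n(r')|\le n^{-1}D_C^k(t,t')+o(1), \tag{3}$$
uniformly in $r,r'$ and in the visits $t,t'$ to $x_n(r),x_n(r')$.

On $\mathcal A_n(1,m)$, it follows that $|F_n(r)-F_n(r')|\le A_02^{-m}+o(1)$ whenever $|r-r'|\le\delta_12^{-2m-1}$. After a further extraction, $F_n\to F$ and $g_n\to g$ uniformly, where $F$ is continuous and $g$ is $1$-Lipschitz. We have $F(0)=0$, $F(\ell)=D_f(u,v)$ and $\int|g'|\le\liminf|\gamma_n|/n$. To contradict (2), it suffices to prove that $F$ is Lipschitz and that $|F'|\le|g'|$ almost everywhere.

**Step 2: $F$ is Lipschitz, and $F'=0$ where $g'=0$.** Fix $r$ and $K$. For each selected $m$, some index $j\in(m,2m]$ is a good scale for $x_n(r)$ for infinitely many $n$. By (3), there are therefore arbitrarily large $j$ such that
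$$|r'-r|<K2^{-j}\ \text{ and }\ \operatorname{osc}(g,[r,r'])<\delta_K2^{-j}\quad\Longrightarrow\quad|F(r')-F(r)|\le A_02^{-j}. \tag{4}$$

Take $K=1$ and $r'=r+\delta_12^{-j-1}$, and put $\Lambda=2A_0/\delta_1$. Every $r<\ell$ is then a limit from the right of points $r'$ with $|F(r')-F(r)|\le\Lambda(r'-r)$. For $r_1<r_2$, the largest $r\in[r_1,r_2]$ with $|F(r)-F(r_1)|\le\Lambda(r-r_1)$ must therefore be $r_2$. So $F$ is Lipschitz.

Now suppose that $F'(r)$ exists and $g'(r)=0$. For large $j$, we can apply (4) to $r'=r+K2^{-j-1}$, which gives $|F'(r)|\le2A_0/K$. Since $K$ is arbitrary, $F'(r)=0$.

**Step 3: the remaining points lie at exceptional levels.** Let $E$ be the set of $r\in(0,\ell)$ at which both derivatives exist and $|F'(r)|>|g'(r)|>0$. Fix $r\in E$. Put $a=g(r)\ge1$, and $r_y=r-y/g'(r)$ for small $y>0$. Then
$$g(r_y)=a-y+o(y),\qquad F(r_y)=F(r)-\varrho y+o(y),\qquad\text{with }|\varrho|>1 .$$
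Hence there is $\eta>0$ such that, for small $y$ and $0<y'\le y/\sqrt2$,
$$|F(r_y)-F(r_{y'})|\ge|g(r_y)-g(r_{y'})|+5\eta y .$$
Choose an integer $K>\max(2,\,2/\eta,\,2/|g'(r)|)$ and let $L=L(K)$. Choose $j_0$ so that, for $y\le2^{-j_0}$, the last display holds and $|g(r_y)-a+y|\le y/(4L)$. We claim that, for each $m>j_0$, the level $a$ is exceptional for all large $n$.

Let $y,y'\in[2^{-m},2^{-j_0}]$ with $y'\le y/\sqrt2$. By (3), for large $n$, all visits $t,t'$ to $x_n(r_y),x_n(r_{y'})$ satisfy
$$D_C^2(t,t')\ge|C(t)-C(t')|+4\eta yn. \tag{5}$$
In particular, $t$ and $t'$ do not form a link.

For $\nu\in\frac12\mathbb Z\cap[j_0,m]$, set $t_\nu=t_n(r_{2^{-\nu}})$. These times are monotone in $\nu$. Otherwise, among three consecutive ones, an outer time $t$ would lie between the other two. Write the portion of $\gamma_n$ joining those two as a sequence of moves. One of its arcs contains $t$. By point 2 of Lemma 2, some visit on that portion forms a link with $t$, which contradicts (5). Replacing $C$ by $C(w-\cdot)$ if necessary, we may assume that the times increase.

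Apply (5) to the chain through a minimum of $C$ on $[t_j,t_{j+1/2}]$, and to the chain through a maximum on $[t_{j+1/2},t_{j+1}]$. By our choice of $K$ and $j_0$, we get
$$\min_{[t_j,t_{j+1/2}]}C\le C(t_j)-2\eta2^{-j}n<b_j-2z_j,$$
$$\max_{[t_{j+1/2},t_{j+1}]}C\ge C(t_{j+1})+2\eta2^{-j-1}n\ge b_{j+1}+2z_{j+1}.$$
This is (E1).

For (E2), cut the path at the parameters $r_y$ with $y=2^{-j}-i2^{-j-1}/L$, for $0\le i\le L$. Piece $i$ has size at most $s_j/|g'(r)|+O(1)\le Ks_j$. Its heights are within $s_j/2+o(n)$ of $[b_j+is_j,\,b_j+(i+1)s_j]$. This proves the claim.

We have shown that
$$g(E)\subset\bigcup_{K,\,j_0,\,m_0}\ \bigcap_{m\ge m_0}\ \liminf_n\mathcal X_n(K,j_0,m).$$
By Fatou's lemma and the events $\mathcal B_n$, this set has measure zero. The area formula gives $\int_E|g'|=0$, so $E$ has measure zero. Together with Step 2, this proves that $|F'|\le|g'|$ almost everywhere. ∎

### 4.3. Every vertex has a good scale

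We explore the forest away from a vertex, from the small scales to the large ones. In this order, each scale uses fresh subtrees.

*Proof of Lemma 10.* Fix $K$ and $m$, and put $S_*=S_{2m+1}$. An *anchor* is a subtree of the window, of height at least $S_*$, whose level $a$ is a multiple of $S_*$ in $[n/2,2^mn]$. By (F1), for large $n$ the expected number of anchors is $O(2^{(2\beta+3)m})$. Except with probability $O(2^{-\beta m})$, the window has height less than $2^mn$. In that case each vertex $x$ with $h(x)\ge n$ lies in an anchor with $a\le h(x)\le a+2S_*$.

Given an anchor, let $\tau_{2m+1}$ be its end. For $j=2m,\dots,m+1$ in turn, let $\tau_j$ be the end of the first $(K,S_j)$-wall at level $a-2S_j$ that starts after $\tau_{j+1}$. Let $G_j$ be the number of subtrees at that level which start in $(\tau_{j+1},\tau_j)$ and reach height $a$.

The ends of the successive anchors at a given level are stopping times. By (M) and Lemma 9, the $G_j$ are independent of the past at $\tau_{2m+1}$, and they are independent geometric variables with success probability at least $p$. So there is an integer $A_1$, depending only on $p$ and $\beta$, such that
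$$\mathbb P\Big(\sum_{j=m+1}^{2m}(G_j+1)>A_1m\Big)\le2^{-(2\beta+4)m}.$$
Define $\tau'_j$ and $G'_j$ symmetrically, on the left of the anchor. With probability $1-O(2^{-m})$, both sums are at most $A_1m$ for all anchors. We work on this event.

Put $R_j=\sum_{i=j}^{2m}4S_i(G_i+1)$, and define $R'_j$ similarly. Since $S_{i+1}\le S_i/2$, we have $\sum_j(R_j+R'_j)/S_j\le16A_1m$. We choose $j\in(m,2m]$ with
$$R_j+R'_j\le16A_1S_j .$$

Let $u_i$ be the last time before $\tau_i$ at which $C=a$. In particular, $u_{2m+1}$ is the last visit to the root of the anchor. The times of $[u_{i+1},u_i]$ at which $C=a$ belong to at most $G_i+1$ subtrees at level $a-2S_i$. Two such times in the same subtree are joined by two lower links of total cost at most $4S_i$. The last such time in one subtree and the first in the next form an upper link of cost $0$.

Moreover, any time $v\ge u_{2m+1}$ forms a link with the last time up to $v$ at which $C=a$. Hence every $v\in[u_{2m+1},\tau_j]$ with $|C(v)-a|\le2S_j$ is joined to $u_{2m+1}$ by at most $3A_1m+1$ links, of total cost at most $R_j+2S_j$. The same holds on the left. A time inside the anchor forms a link with the first and last visits to its root.

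Finally, consider a path from $x$ of size at most $KS_j$ and oscillation at most $\delta_KS_j$. Its heights lie in $[a-S_j,a+2S_j]$. By (X), it cannot pass either of the two walls of index $j$. So all visits to its endpoint lie in $[\tau'_j,\tau_j]$. The lemma follows with $A_0=16A_1+3$. ∎

### 4.4. Exceptional levels

We associate with each right-exceptional level a long line of descent in a subcritical population of stopping times.

*Proof of Lemma 12.* Fix $a\ge1$ and an integer $M>K/\kappa$. A *$j$-tree* is a subtree at level $b_j-2z_j$ of height at least $z_j$. A *$j$-end* is the end of a $j$-tree. If a $j$-tree reaches height $b_j+2z_j$, the first time at which it does so is a *$j$-peak*. We consider only positive times. The successive $j$-ends and $j$-peaks are stopping times.

For a $j$-end $\tau$, put $\sigma_0=\tau$. For $0\le i<L$, let $\sigma_{i+1}$ be the end of the $M$-th $s_j$-wall at level $b_j+(i-2)s_j$ that starts after $\sigma_i$. We call a $(j+1)$-end $\tau'$ a *child* of $\tau$ if there is a $(j+1)$-peak $\pi\in(\tau,\sigma_L]$ such that $\pi<\tau'$ and at most one $(j+1)$-peak lies in $(\pi,\tau')$. Whether $\tau'$ is a child of $\tau$ is known at time $\tau'$.

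**The population is subcritical.** Fix $i$ and write $b=b_j+(i-2)s_j$. We have $C(\sigma_i)<b\le b_{j+1}$. So each $(j+1)$-peak in $(\sigma_i,\sigma_{i+1}]$ lies in a subtree at level $b$ that starts in this interval. The expected number of these subtrees is at most $M/(p\,q(s_j))$.

If $b\le b_{j+1}-2z_{j+1}$, a subtree at level $b$ contains on average $q(4z_{j+1})$ peaks. Otherwise it contains at most one peak, and only if its height is at least $2z_{j+1}$. By (M) and Wald's identity, the expected number of $(j+1)$-peaks in $(\tau,\sigma_L]$, given the past at $\tau$, is at most
$$\frac{LM\,q(2z_{j+1})}{p\,q(s_j)}\ \xrightarrow[n\to\infty]{}\ \frac{LM}{p}\Big(\frac K{2L}\Big)^\beta .$$

By (M) again, each peak accounts on average for at most $1+2q(z_{j+1})/q(4z_{j+1})$ children, and this quantity tends to $1+2\cdot4^\beta$. Since $\beta>1$, we can choose $L=L(K)$ so that, for large $n$, the conditional expected number of children of $\tau$ is at most $1/2$.

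It follows by induction that the expected number of lines of descent $\tau_{j_0},\dots,\tau_{m-1}$ with $\tau_{j_0}\le w$ is at most
$$\lceil1/q(n)\rceil\,q(z_{j_0})\,2^{-(m-1-j_0)}=O(2^{-m}). \tag{6}$$
This holds for large $n$, uniformly in $a$, with a constant depending on $K$ and $j_0$.

**A right-exceptional level gives a line of descent.** Let $j<m$. By (E2), we have $h(x_j)\ge b_j-s_j$, so $x_j$ lies in a $j$-tree. Let $\tau_j$ be the end of that tree, and build the times $\sigma_i$ from it.

We claim that all visits to the vertices of piece $i$ occur before $\sigma_{i+1}$. By induction, the first vertex of the piece is visited only before $\sigma_i$. If the claim failed, then by (X) the piece would cross $M$ walls. Its size would be at least $M\kappa s_j>Ks_j$, contrary to (E2). In particular, $t_{j+1}<\sigma_L$.

By (E1), we have $\tau_j\le t'$, and there is a $(j+1)$-peak in $(\tau_j,t'']$. Let $\pi$ be the last $(j+1)$-peak up to time $t_{j+1}$. Then $\pi\in(\tau_j,\sigma_L]$. If $j+1<m$, the only possible peak in $(\pi,\tau_{j+1})$ is that of the $(j+1)$-tree containing $x_{j+1}$. Hence $\tau_{j+1}$ is a child of $\tau_j$.

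By (6) and symmetry, each level is exceptional with probability $O(2^{-m})$. By Fubini's theorem and Markov's inequality, $\mathcal B_n(K,j_0,m)$ fails with probability $O(m^22^{-m})$. ∎

This completes the proofs of Theorems 1 and 2.

## 5. Topology and dimension

We turn to Theorem 3. Its statements are invariant under scaling. By (F3), it is enough to prove them for an excursion $e$ with law $\mathbf n(\cdot\mid\max\ge1)$, parametrized by the circle.

### 5.1. Two preliminary results

A time $t$ is a *point of increase* of $f$ if $f\le f(t)$ on some interval $[t_0,t]$ and $f\ge f(t)$ on some interval $[t,t_1]$, with $t_0<t<t_1$. Points of decrease are defined symmetrically. The next fact also appears in [MS, Section 3]. We include a short proof.

**Lemma 13.** *Almost surely, $e$ has no point of increase or decrease.*

*Proof.* By (F3), it suffices to rule out points of increase of $H$. Since $H$ is constant on no interval, we may take $t_0$ rational and assume that $H(t_0)<H(t)<B$ and $H(t_1)>H(t)+\eta$, with $B$ and $\eta$ fixed.

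Couple $C$ and $H$ so that the convergence in (F2) is almost sure. Let $s=S_j$, and let $b$ be the multiple of $s$ with $b+s\le nH(t)<b+2s$. Take $j$ and then $n$ large. Among the subtrees at level $b$ that start after $t_0\lambda_n$, the first one of height at least $3s$ then has height at least $\eta n$. By (M), the probability that this happens for some such $b\le Bn$ is $O(2^jq(\eta n)/q(3s))=O(2^{j(1-\beta)})$. This tends to $0$ as $j\to\infty$. ∎

Take $\omega=1$. Let $T^{(n)}$ be $T$ conditioned to reach height $n$, and let $d_n$ be the distance in $\mathcal C(T^{(n)})$. By Proposition 5 and Lemmas 4 and 6, we may assume that the rescaled contour converges to $e$ and that $d_n/n\to D_e$, almost surely.

Suppose that $h(x)\in[b+3s/2,\,b+7s/2]$, and that both arcs between a visit to $x$ and a visit to $y$ contain an $s$-wall at level $b$. Then
$$d_n(x,y)\ge\kappa s-1. \tag{7}$$
Indeed, a shorter path would stay at heights in $[b+s,b+4s]$. Lift it to a bi-infinite sequence of copies of $T^{(n)}$. The lift is a path of $\mathcal G$ that passes a copy of one of the two walls, which contradicts (X).

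**Lemma 14.** *Almost surely, for all large $j$, there are infinitely many $n$ such that the following hold in $T^{(n)}$, with $s=S_j$, at every level $b\le jn$ that is a multiple of $s$.*

1. *Among the subtrees at level $b$ of height at least $s$, any $j^2$ consecutive ones include an $s$-wall.*
2. *Given two subtrees at level $b$ of height at least $n/j$, there is an $s$-wall at level $b$ between them or equal to one of them.*

*Proof.* We use (M) and a first moment bound for $T$, and divide by $q(n)$. The two failure probabilities are at most a constant times
$$j2^j\,\frac{q(s)}{q(n)}\,(1-p)^{j^2-1}\qquad\text{and}\qquad j2^j\,\frac{q(n/j)}{q(n)}\cdot\frac{q(n/j)}{p\,q(s)} .$$
Their limits in $n$ are $j2^{j(1+\beta)}(1-p)^{j^2-1}$ and $j^{1+2\beta}2^{j(1-\beta)}/p$. Both are summable in $j$. We conclude by Fatou's lemma and the Borel–Cantelli lemma. ∎

### 5.2. Proof of Theorem 3

*Proof of point 1.* A link between points of equal height has cost $0$, and $D_e(u,v)\ge|e(u)-e(v)|$. So it remains to treat the case where $e(u)=e(v)=a$ and $e-a$ takes both strict signs on each of the two arcs.

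Suppose that $t<t'$ and $e(t)<a<e(t')$. By Lemma 13, the time $\inf\{x>t:e(x)>a\}$ is not a point of increase. So there are $t<t_1<t_2<t'$ with $e(t_1)>a>e(t_2)$. The same holds with the signs exchanged. By iteration, $e-a$ alternates in sign arbitrarily many times on each arc.

Hence there is $\eta>0$ such that each arc contains two excursions of $e$ that start below $a-\eta$, go above $a+\eta$ and return below $a-\eta$. Take $j$ large and $n$ large as in Lemma 14. Let $b$ be the multiple of $s$ with $b+2s\le an<b+3s$. By point 2 of that lemma, each arc contains an $s$-wall at level $b$. Then (7) gives $D_e(u,v)\ge\kappa2^{-j}>0$. ∎

*Proof of point 2.* We use Moore's theorem [Moo]: the quotient of the sphere by a closed equivalence relation is a sphere, provided that every class is connected and has a nonempty connected complement.

On the cylinder $(\mathbb R/\mathbb Z)\times[0,\max e]$, declare $(t,a)$ and $(t',a)$ equivalent if $e\ge a$ throughout some arc between $t$ and $t'$, or $e\le a$ throughout some such arc. This relation is closed. It is also transitive. Indeed, two nondegenerate arcs of opposite kinds with a common endpoint would give an interval of constancy, a point of increase or a point of decrease.

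The two boundary circles are classes. Every other class is a point or a proper closed horizontal arc. We first collapse the boundary circles, which gives a sphere. By Moore's theorem, the full quotient $Q$ is a sphere.

Every class meets the graph of $e$, so $t\mapsto(t,e(t))$ induces a continuous surjection from the circle onto $Q$. By point 1, it identifies the same pairs as the projection onto $\mathcal S(e)$. Both maps go from a compact space onto a Hausdorff space, so $\mathcal S(e)$ is homeomorphic to $Q$. ∎

*Proof of point 3.* Let $d_e$ be the pseudo-distance of the tree coded by $e$. Since $D_e\le d_e$, the upper bound follows from (F3).

For the lower bound, let $j$ be large and let $U$ be a set of $D_e$-diameter less than $\kappa2^{-j}$. Suppose that $U$ contains $2j^2+2$ points at mutual $d_e$-distance greater than $10\cdot2^{-j}$. For large $n$ as in Lemma 14, approximate them by vertices $x_1,\dots,x_{2j^2+2}$, listed in contour order.

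The heights of these vertices differ by less than $s/2$, and their mutual tree distances exceed $10s$. So their heights lie in $[b+3s/2,\,b+7s/2]$ for some multiple $b\ge0$ of $s$, and they belong to distinct subtrees at level $b$. By point 1 of Lemma 14, there is an $s$-wall before $x_{j^2+1}$ and another one between $x_{j^2+1}$ and $x_{2j^2+2}$. By (7), the corresponding two points of $U$ are at $D_e$-distance at least $\kappa2^{-j}$. This is a contradiction.

Therefore every set of $D_e$-diameter at most $r$, for small $r$, is covered by $O(\log^2r)$ sets of $d_e$-diameter $O(r)$. The dimension of $\mathcal S(e)$ is thus at least that of the tree, which is $\alpha/(\alpha-1)$. ∎

## 6. Open questions

**Random walk.** Our arguments concern distances only. They do not answer the question, also asked in [CHN], of whether $\mathcal C(T^\infty)$ is transient. It is natural to ask in addition whether the simple random walk converges to a diffusion on $\mathcal S_\alpha$.

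**A hyperbolic limit.** For heavy-tailed offspring laws of mean $1+\theta/n$, we expect the supercritical causal maps of [Bud], rescaled by $n$, to converge to a hyperbolic version of the limit in Theorem 2. Such a space should contain bi-infinite geodesics. A proof along the present lines would need (F1) and (F2) uniformly in the offspring law.

**Causal carpets.** The causal carpets of [CHN] have large faces in place of vertices of large degree. Does the differentiation argument of Section 4 identify their scaling limit as a metric on the Lévy net of [MS]?
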